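\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Mahler's method in any characteristic:\\ a short proof of Ku.~Nishioka's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\footnotesize\textbf{Abstract.}
Evaluating a solution of a linear Mahler system at a regular algebraic point preserves the transcendence degree. This was proved by Ku.~Nishioka over number fields and by Fernandes over function fields of positive characteristic. We give a short proof of both cases. Its only arithmetic input is the product formula. A dimension count shows that points of small height on an analytic hypersurface lie on an algebraic hypersurface. Applying this to a transcendence basis chosen among the entries of the iterated matrices gives the theorem.}

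\section{Introduction}

When do algebraically independent power series take algebraically independent values at an algebraic point? For $E$-functions, the answer is given by the Siegel--Shidlovskii theorem. For Mahler functions, it is given by the theorem of Ku.~Nishioka \cite{Ni90}, which Fernandes \cite{Fe18} extended to positive characteristic. The purpose of this article is to prove the latter two results by one elementary argument.

We work in either of two settings, described in Section~\ref{settings}. The field $K$ is $\mathbb{Q}$ or $\mathbb{F}_q(T)$, and $(C,|\cdot|)$ is $\mathbb{C}$ or its analogue in characteristic $p$. For a finite extension $\K\subset C$ of $K$, let $\K\{z\}$ be the ring of power series over $\K$ that converge near the origin of $C$. Given an integer $d\geq2$, a column vector $f=(f_1,\dots,f_n)^{t}$ of such series satisfies a \emph{$d$-Mahler system} if
\begin{equation}\label{system}
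f(z^d)=A(z)f(z),\qquad A(z)\in GL_n(\K(z)).
\end{equation}

\begin{de}
A point $\alpha\in C$ is \emph{regular} for \eqref{system} if neither $A(z)$ nor $A(z)^{-1}$ has a pole at any of the points $\alpha^{d^k}$, $k\geq 0$.
\end{de}

\begin{rem}\label{values}
Let $\alpha$ be regular, with $0<|\alpha|<1$. The series converge at $\alpha^{d^k}$ for large $k$, and \eqref{system} continues $f$ to the remaining points $\alpha^{d^k}$. Thus $f(\alpha^{d^{k+1}})=A(\alpha^{d^k})f(\alpha^{d^k})$ for every $k\geq0$.
\end{rem}

Here is the statement to be proved, which is the main theorem of \cite{Fe18}.

\begin{thm}[Nishioka, Fernandes]\label{main}
Let $\K$ be a finite extension of $K$, let $n\geq1$ and $d\geq2$, and let $f_1,\dots,f_n\in\K\{z\}$ satisfy \eqref{system}. If $\alpha\in\Kb$ is regular for \eqref{system} and $0<|\alpha|<1$, then
\[
\trdeg_{\K}\{f_1(\alpha),\dots,f_n(\alpha)\}=\trdeg_{\K(z)}\{f_1(z),\dots,f_n(z)\}.
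\]
\end{thm}

Nishioka's proof uses Nesterenko's elimination theory. Fernandes, following Denis, uses Philippon's criterion for algebraic independence \cite{Ph92}, which rests on the same theory. The simplest earlier proof known to us, and the closest to ours, is that of Adamczewski and Faverjon \cite{AF23}, written for number fields. It comes from their work in several variables \cite{AF20}; see \cite{Br,NTT} for later work in that setting. They introduce the ideal of relations between the points $\alpha^{d^k}$ and the iterated matrices of the system, and construct an auxiliary function modulo this ideal. To estimate it, they use matrices of algebraic functions, called relation matrices, supplied by the Nullstellensatz. This lifts linear relations from values to functions. They then pass to homogeneous relations, and finally to transcendence degrees.

We borrow two ideas from this approach, which goes back to Mahler \cite{Ma30}, Kubota \cite{Ku}, Loxton and van der Poorten \cite{LvdP}, and Nishioka \cite{Ni96}. The entries of the iterated matrices are treated as new variables, and the auxiliary polynomial is made small by means of a supposed relation. The simplification is to keep only a \emph{transcendence basis} among these entries. The ideal of relations is then zero. No relation matrix is needed, the auxiliary construction becomes a count of monomials, and the transcendence degrees can be compared directly.

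The resulting criterion, Theorem~\ref{criterion}, is in the spirit of the lemma of Bombieri and Pila \cite{BP} that places the rational points of bounded height on a short arc on one algebraic curve. Its growth condition also occurs in the work of Corvaja and Zannier \cite{CZ} on $S$-unit points. To speak of a transcendence basis, we regard sequences as elements of an ultrapower, a familiar device in Diophantine geometry \cite{RR}. The proof of Theorem~\ref{main} uses no result from any of the papers cited so far.

An argument that is independent of the characteristic is useful because, as Denis observed, Carlitz logarithms and certain Carlitz zeta values are values of Mahler functions. We refer to \cite{De,Es,Fe18} for these applications.

Section~\ref{settings} fixes the notation and proves the two height inequalities we need. Section~\ref{sec:criterion} establishes the criterion, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}. The last two sections are complements. They recover Mahler's theorem on nonlinear equations and the lifting theorem by the same method.

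\section{Settings}\label{settings}

\subsection{Number fields}
Here $K=\mathbb{Q}$ and $C=\mathbb{C}$, with the usual absolute value.

\subsection{Function fields of characteristic $p>0$}
Here $K=\mathbb{F}_q(T)$, where $q$ is a power of $p$, and $|u|=q^{\deg u}$ for $u\in K^*$. The field $C$ is the completion of an algebraic closure of $\mathbb{F}_q((1/T))$. In both settings, $\Kb$ denotes the algebraic closure of $\K$ in $C$.

\subsection{Finite extensions and the product formula}
For each place $w$ of $\K$, let $|\cdot|_w$ be the absolute value at $w$ that extends a standard absolute value of $K$, and let $d_w\geq1$ be the local degree. One of the $|\cdot|_w$ is the restriction of $|\cdot|$. The product formula \cite[Ch.~IV, \S4]{We} states that $\prod_w|u|_w^{d_w}=1$ for $u\in\K^*$. For a tuple $x=(x_1,\dots,x_m)$ of elements of $\K$, for instance a matrix, put
\[
\|x\|_w=\max(1,|x_1|_w,\dots,|x_m|_w),\qquad h(x)=\sum_w d_w\log\|x\|_w .
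\]
It is clear that $\log\|x\|_w\leq h(x)$, that $h(x)\leq h(x,x')\leq h(x)+h(x')$, and that $h(u^j)=jh(u)$ for $u\in\K$ and $j\geq1$. The following inequalities are classical.

\begin{prop}\label{heights}\leavevmode
\begin{enumerate}
\item[(i)] (Liouville's inequality.) If $u\in\K^*$, then $\log|u|\geq-h(u)$.
\item[(ii)] Let $P_0,\dots,P_s\in\K[X,X']$ have total degree at most $D$ in the variables $X$ and at most $D'$ in the variables $X'$. There is a constant $c$ such that, for all tuples $x,x'$ over $\K$ with $P_0(x,x')\neq0$,
\[
h\left(\frac{P_1(x,x')}{P_0(x,x')},\dots,\frac{P_s(x,x')}{P_0(x,x')}\right)\leq Dh(x)+D'h(x')+c .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The product formula gives $h(u)=h(1/u)\geq-\log|u|$. It also shows that the left side in (ii) equals $\sum_wd_w\log\max_{0\leq i\leq s}|P_i(x,x')|_w$. By the triangle inequality, this maximum is at most $c_w\|x\|_w^D\|x'\|_w^{D'}$, where $c_w$ does not depend on $x,x'$ and equals $1$ for all but finitely many $w$.
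\end{proof}

\section{A criterion for algebraic dependence}\label{sec:criterion}

No functional equation is involved in this section. Let $r\geq0$ and $Y=(Y_1,\dots,Y_r)$.

\begin{thm}\label{criterion}
Let $x_k=(\alpha_k,y_k)$, $k\geq0$, be points of $\K^*\times\K^r$, and put $\ell_k=-\log|\alpha_k|$. Suppose that, for some constant $\kappa>0$,
\[
\ell_k\longrightarrow+\infty\qquad\text{and}\qquad h(x_k)\leq\kappa\,\ell_k .
\]
Then for every nonzero $F\in\K\{z\}[Y]$ there is a nonzero $P\in\K[z,Y]$ such that, for all large $k$,
\[
F(x_k)=0\ \Longrightarrow\ P(x_k)=0 .
\]
\end{thm}

\begin{proof}
After dividing $F$ by a power of $z$, we may assume that $F(0,Y)\neq0$. Let $e$ be the total degree of $F$ in $Y$. Fix integers
\[
\lambda>(2r+1)\kappa\qquad\text{and}\qquad N>\max(e,\lambda re).
\]

\medskip\noindent
\emph{1. Construction of $P$.}
For $j\geq1$, let $V_j$ be the space of polynomials in $Y$, of degree less than $j$ in each $Y_i$, with coefficients in $\K[z]/(z^{\lambda N})$. Its dimension over $\K$ is $\lambda Nj^r$. Multiplication by $F$ maps $V_{N-e}$ into $V_N$. This map is injective: if the term of lowest order in $z$ of a nonzero element $G$ is $z^\nu G_\nu(Y)$, then the coefficient of $z^\nu$ in $FG$ is $F(0,Y)G_\nu(Y)\neq0$. Therefore
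\[
\dim_{\K}\,V_N/FV_{N-e}=\lambda N\bigl(N^r-(N-e)^r\bigr)\leq\lambda reN^r<N^{r+1}.
\]
The polynomials in $\K[z,Y]$ of degree less than $N$ in each of the $r+1$ variables form a space of dimension $N^{r+1}$. So a nonzero one, $P$, has zero image in $V_N/FV_{N-e}$. In other words,
\begin{equation}\label{aux}
P=FG+z^{\lambda N}E,
\end{equation}
where $G\in\K[z,Y]$, and where $E\in\K\{z\}[Y]$ has degree less than $N$ in each $Y_i$.

\medskip\noindent
\emph{2. Vanishing of $P(x_k)$.}
Let $k$ be large, and suppose that $F(x_k)=0$ but $P(x_k)\neq0$. By \eqref{aux}, we have $P(x_k)=\alpha_k^{\lambda N}E(x_k)$. The polynomial $E$ has total degree at most $rN$ in $Y$, and its coefficients are bounded near $z=0$. Hence
\[
\log|P(x_k)|\leq-\lambda N\ell_k+rN\kappa\ell_k+c_1 .
\]
On the other hand, $P$ has total degree at most $(r+1)N$, so Proposition~\ref{heights} gives
\[
\log|P(x_k)|\geq-h(P(x_k))\geq-(r+1)N\kappa\ell_k-c_2 .
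\]
The constants $c_1,c_2$ do not depend on $k$. Thus $\bigl(\lambda-(2r+1)\kappa\bigr)N\ell_k\leq c_1+c_2$, which holds for only finitely many $k$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Replacing $\K$ by $\K(\alpha)$ changes neither transcendence degree, so we assume that $\alpha\in\K$.

\medskip\noindent
\emph{1. Iteration of the system.}
Put $\omega=f(\alpha)$ and $\alpha_k=\alpha^{d^k}$. Define $B_0=I_n$ and $B_{k+1}=A(\alpha_k)B_k$. By regularity and Remark~\ref{values},
\begin{equation}\label{iterate}
B_k\in GL_n(\K),\qquad f(\alpha_k)=B_k\,\omega .
\end{equation}
Apply Proposition~\ref{heights}(ii) to the entries of $A(z)X'$, where $X'$ is a matrix of variables and $P_0(z)$ is the least common denominator of the entries of $A(z)$. Here $D'=1$ and $h(\alpha_k)=d^kh(\alpha)$, so $h(B_{k+1})\leq h(B_k)+O(d^k)$. Summing gives
\begin{equation}\label{growth}
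h(\alpha_k,B_k)=O(d^k).
\end{equation}

\medskip\noindent
\emph{2. A field of sequences.}
Fix a nonprincipal ultrafilter on $\mathbb{N}$. We say that a property holds for \emph{almost all} $k$ if the set where it holds belongs to the ultrafilter. These sets are infinite, they include the cofinite sets, and they are closed under finite intersection. Identify two sequences in $C$ when they agree for almost all $k$. The resulting ring $\Omega$ is a field, because a sequence is either zero for almost all $k$ or nonzero for almost all $k$. It contains $C$ as the constant sequences.

Let $a\in\Omega$, $B\in GL_n(\Omega)$ and $\varphi\in\Omega^n$ be the classes of $(\alpha_k)$, $(B_k)$ and $(f(\alpha_k))$. Let
\[
L=\K(a,B)\subset\Omega
\]
be the field generated over $\K$ by $a$ and the entries of $B$. Every element of $L$ is the class of a sequence in $\K$. By \eqref{iterate}, we have $\varphi=B\omega$, and therefore
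\[
L(\varphi)=L(\omega).
\]
So Theorem~\ref{main} follows from the two equalities
\begin{align}
\trdeg_L\{\omega_1,\dots,\omega_n\}&=\trdeg_{\K}\{\omega_1,\dots,\omega_n\},\label{eqvalues}\\
\trdeg_L\{\varphi_1,\dots,\varphi_n\}&=\trdeg_{\K(z)}\{f_1,\dots,f_n\}.\label{eqfunctions}
\end{align}

\medskip\noindent
\emph{3. Proof of \eqref{eqvalues}.}
Suppose that a subfamily of the $\omega_i$ satisfies a nontrivial polynomial relation $\sum_\mu c_\mu\omega^\mu=0$ over $L$. Represent each $c_\mu$ by a sequence $(c_{\mu,k})$ in $\K$. For almost all $k$, the $c_{\mu,k}$ are not all zero and $\sum_\mu c_{\mu,k}\omega^\mu=0$. Hence the subfamily is algebraically dependent over $\K$. The converse holds because $\K\subset L$.

\medskip\noindent
\emph{4. Proof of \eqref{eqfunctions}.}
The $\alpha_k$ are distinct, so $a$ is transcendental over $\K$. Evaluation at the $\alpha_k$ therefore turns a nontrivial relation over $\K[z]$ between some of the $f_i$ into a nontrivial relation over $\K[a]$ between the corresponding $\varphi_i$. This proves the inequality $\leq$.

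For the other inequality, suppose after renumbering that $f_1,\dots,f_t$ are algebraically independent over $\K(z)$ and that $\varphi_1,\dots,\varphi_t$ are algebraically dependent over $L$. Among the entries of $B$, choose a transcendence basis $y\in L^r$ of $L$ over $\K(a)$, possibly empty. Let $y_k\in\K^r$ consist of the entries of $B_k$ in the same positions. Since $L$ is algebraic over $\K(a,y)$, the elements $\varphi_1,\dots,\varphi_t$ are algebraically dependent over $\K(a,y)$. Clearing denominators, we find a nonzero $Q\in\K[z,Y,X_1,\dots,X_t]$ with $Q(a,y,\varphi_1,\dots,\varphi_t)=0$. Put
\[
F(z,Y)=Q\bigl(z,Y,f_1(z),\dots,f_t(z)\bigr)\in\K\{z\}[Y].
\]
Then $F\neq0$ by the independence of $f_1,\dots,f_t$, and $F(\alpha_k,y_k)=0$ for almost all $k$.

Since $-\log|\alpha_k|=d^k\log(1/|\alpha|)$, the bound \eqref{growth} shows that Theorem~\ref{criterion} applies to the points $(\alpha_k,y_k)$. It yields a nonzero $P\in\K[z,Y]$ with $P(\alpha_k,y_k)=0$ for almost all $k$, that is, $P(a,y)=0$. But $a$ and the coordinates of $y$ are algebraically independent over $\K$. This contradiction proves \eqref{eqfunctions}, and with it Theorem~\ref{main}.\qed

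\begin{rem}
A transcendence proof usually has four steps: an auxiliary construction, an upper bound, a lower bound and a nonvanishing argument. The first three make up the proof of Theorem~\ref{criterion}. The number estimated there lies in $\K$, whereas in \cite{Fe18} it is a polynomial in the $f_i(\alpha)$. This is why Liouville's inequality can replace Philippon's criterion. The fourth step is the assertion $P(a,y)\neq0$, which holds by the choice of $y$.
\end{rem}

\section{Mahler's theorem in any characteristic}

The criterion also applies to nonlinear equations
\begin{equation}\label{nonlinear}
f(z^d)=\frac{U(z,f(z))}{V(z,f(z))},\qquad U,V\in\K[z,X].
\end{equation}
Let $m=\max(\deg_XU,\deg_XV)$, and let $\Delta(z)$ be the resultant of $U$ and $V$ with respect to $X$. The next result is due to Mahler \cite{Ma29} for number fields and to Fernandes \cite{Fe18} for function fields.

\begin{thm}
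Let $f\in\K\{z\}$ be transcendental over $\K(z)$, converge for $|z|<\rho\leq1$, and satisfy \eqref{nonlinear} with $1\leq m<d$. Let $\alpha\in\Kb$ satisfy $0<|\alpha|<\rho$ and $\Delta(\alpha^{d^k})\neq0$ for all $k\geq0$. Then $f(\alpha)$ is transcendental over $\K$.
\end{thm}

\begin{proof}
Otherwise, enlarge $\K$ so that it contains $\alpha$ and $f(\alpha)$. Put $\alpha_k=\alpha^{d^k}$ and $y_k=f(\alpha_k)$, so that $V(\alpha_k,y_k)y_{k+1}=U(\alpha_k,y_k)$. If $V(\alpha_k,y_k)$ vanished, so would $U(\alpha_k,y_k)$ and hence $\Delta(\alpha_k)$. By induction, all the $y_k$ therefore lie in $\K$. Proposition~\ref{heights}(ii) gives $h(y_{k+1})\leq mh(y_k)+O(d^k)$, and since $m<d$ we get $h(y_k)=O(d^k)$.

Theorem~\ref{criterion}, applied to $F=Y-f(z)$, yields a nonzero $P\in\K[z,Y]$ such that $P(z,f(z))$ vanishes at $\alpha_k$ for all large $k$. A convergent series whose zeros accumulate at $0$ is zero. Hence $f$ is algebraic, a contradiction.
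\end{proof}

\section{Perspectives}

Beyond counting the relations between the values, one can ask whether each of them comes from a relation between the functions. This lifting theorem was proved by Philippon \cite{Ph15} and by Adamczewski and Faverjon \cite{AF17} for number fields, and by Fernandes \cite{Fe18b} for function fields. It assumes that the extension $\Kb(z,f)/\Kb(z)$ is \emph{regular}: it is separable, and $\Kb(z)$ is algebraically closed in it. Those papers show that this is automatic in characteristic $0$ and when $p\nmid d$.

Equality \eqref{eqfunctions} gives a short route to this result as well. We use one fact from field theory \cite[Ch.~VIII, \S4]{La}: if two extensions of a field, inside a common field, are free (algebraically independent) over it and one of them is regular, then they are linearly disjoint over it.

\begin{cor}
Under the hypotheses of Theorem~\ref{main}, assume that $\Kb(z,f)/\Kb(z)$ is regular. Let $P\in\Kb[X_1,\dots,X_n]$ be homogeneous, with $P(f(\alpha))=0$. Then there is $Q\in\Kb[z,X]$, homogeneous in $X$, such that $Q(z,f(z))=0$ and $Q(\alpha,X)=P(X)$.
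\end{cor}

\begin{proof}
Keep the notation of Section~\ref{sec:proof}. A nonzero convergent series does not vanish at $\alpha_k$ for large $k$, so evaluation along $(\alpha_k)$ identifies $\Kb(z,f)$ with $\Kb(a,\varphi)$. By \eqref{eqfunctions}, this field and $\Kb(a,B)$ are free over $\Kb(a)$. They are therefore linearly disjoint. Write
\[
P(B^{-1}X)=\sum_j c_jR_j(a,X),
\]
where the $c_j\in\Kb(a,B)$ are linearly independent over $\Kb(a)$ and the $R_j\in\Kb[z,X]$ are homogeneous in $X$ of the same degree as $P$. The left side vanishes at $X=\varphi$. By linear disjointness, $R_j(z,f(z))=0$ for every $j$.

Represent the $c_j$ by sequences $(c_{j,k})$ in $\Kb$. For a suitable index $k$, the polynomial $R=\sum_jc_{j,k}R_j$ satisfies $R(\alpha_k,X)=P(B_k^{-1}X)$ and $R(z,f(z))=0$. We return from $\alpha_k$ to $\alpha$ as in \cite{Ph15}, by setting
\[
Q_0(z,X)=R\bigl(z^{d^k},A(z^{d^{k-1}})\cdots A(z)X\bigr).
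\]
The coefficients of $Q_0$ have no pole at $\alpha$, and we have $Q_0(z,f(z))=0$ and $Q_0(\alpha,X)=P(X)$. Take $Q=bQ_0$, where $b(z)$ is a common denominator of these coefficients with $b(\alpha)=1$.
\end{proof}

The argument of this article is qualitative. Unlike elimination theory, it does not, as it stands, provide a measure of algebraic independence.

\end{document}
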